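\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*\norm[1]{\left\| #1 \right\|}
\newcommand*\set[1]{\left\{ #1 \right\}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\R{\mathbb{R}}
\newcommand*\C{\mathbb{C}}
\newcommand*\T{\mathbb{T}}
\newcommand*\cA{\mathcal{A}}
\newcommand*\cP{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}

\title[A short proof of continuity of the Lyapunov exponent]{A short proof of continuity of the Lyapunov exponent for analytic multi-frequency quasiperiodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell, extending a theorem of Bourgain, showed that the Lyapunov exponent of a non-identically singular analytic $M(2,\C)$ cocycle over a shift of $\T^d$ is continuous in the cocycle at every frequency, and jointly continuous at rationally independent frequencies. We give a short proof which uses no large deviation estimate, no Avalanche Principle, and no division of the frequencies into arithmetic classes. It also applies to matrices of any size.
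\end{abstract}

\maketitle

Let $\T^d=\R^d/\Z^d$. A frequency $\omega\in\T^d$ and a map $A:\T^d\to M(2,\C)$ define a quasiperiodic cocycle, namely the skew product $(w,x)\mapsto(A(x)w,x+\omega)$ on $\C^2\times\T^d$. Its iterates are governed by the products
\[
A_N(x)=A(x+(N-1)\omega)\cdots A(x+\omega)A(x),
\]
whose mean growth rate is the Lyapunov exponent
\[
L'(A,\omega)=\lim_{N\to\infty}\frac1N\int_{\T^d}\ln\norm{A_N(x)}dx.
\]
The standard examples are the transfer matrices of quasiperiodic Schr\"odinger and Jacobi operators. The former have determinant one, while the determinant of the latter may have zeros.

Fix any $\rho>0$. Let $\cA$ be the set of those $A$ with $\det A\not\equiv0$ which extend analytically to the strip $\Omega=\set{z\in\C^d:\max_j|\Im z_j|<\rho}$, and continuously to its closure. The topology on $\cA$ comes from the norm $\norm{A}_\rho=\sup_\Omega\norm{A(z)}$. For $A\in\cA$, the renormalized cocycle $\tilde A=|\det A|^{-1/2}A$ is defined almost everywhere on $\T^d$, and we set
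\[
L_N(A,\omega)=\frac1N\int_{\T^d}\ln\|\tilde A_N(x)\|\,dx,\qquad L=\lim_{N\to\infty}L_N=\inf_N L_N.
\]
The integrals are finite (see Section \ref{Sec:PSH}), the limits exist by subadditivity, and
\begin{equation}\label{eq:LL}
L'(A,\omega)=L(A,\omega)+\frac12\int_{\T^d}\ln|\det A(x)|\,dx.
\end{equation}

\begin{Remark}
Matrices carry the Euclidean operator norm. For $h\in\R^d$ we write $|h|=\max_j|h_j|$ and $\norm{h}=\min_{k\in\Z^d}|h-k|$. The norm of $L^1(\T^d)$ is $\norm{\cdot}_1$, unmarked integrals are over $\T^d$, and $a^+=\max\set{a,0}$. The letter $C$ stands for constants which depend only on $d$ and $\rho$.
\end{Remark}

We give a new proof of the following theorem.

\begin{mythm}[Powell \cite{Pow22}]\label{Thm:Main}
The exponents $L$ and $L'$ have the following properties on $\cA\times\T^d$.
\begin{enumerate}
\item[(a)] For every $\omega\in\T^d$, they are continuous in $A$.
\item[(b)] They are jointly continuous at every $(A,\omega)$ such that $k\cdot\omega\notin\Z$ for all $k\in\Z^d\setminus\set{0}$.
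\end{enumerate}
\end{mythm}

We call the frequencies in (b) \emph{rationally independent}.

\begin{Remark}
Joint continuity can fail at every other frequency \cite{Pow22}, and analyticity cannot be relaxed to $C^\infty$ \cite{WY}.
\end{Remark}

\begin{Remark}
The theorem has the following history.
\begin{enumerate}
\item For $d=1$ and Schr\"odinger cocycles, Goldstein and Schlag \cite{GS} proved H\"older continuity in the energy when the exponent is positive and the frequency is strongly Diophantine. Bourgain and Jitomirskaya \cite{BJ} proved continuity without these assumptions.
\item Still for $d=1$, singular cocycles were treated in \cite{JKS,JM}, and matrices of any size by Avila, Jitomirskaya and Sadel \cite{AJS}.
\item For $d\geq1$ and a fixed Diophantine frequency, Duarte and Klein \cite{DK16,DK19} proved continuity for matrices of any size.
\item For $d\geq1$ and arbitrary frequencies, the Schr\"odinger case is due to Bourgain \cite{Bou}. Powell \cite{Pow22} obtained Theorem \ref{Thm:Main} by extending Bourgain's argument.
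\end{enumerate}
\end{Remark}

As far as we know, the method of \cite{Bou,Pow22} is the only earlier one which reaches all frequencies when $d>1$. It combines a large deviation theorem with the Avalanche Principle of \cite{GS}. It treats the Diophantine and Liouville components of $\omega$ separately, and joins the two treatments by a multiscale induction involving repeated changes of variables in $SL(d,\Z)$. Large deviations and the Avalanche Principle also underlie the more recent continuity results \cite{Pow23,Wan}. We replace this scheme by one inequality between consecutive dyadic scales, which holds for every frequency and at every scale. Besides basic properties of plurisubharmonic functions, we quote only the Kolmogorov--Riesz compactness criterion, Kronecker's theorem and Kingman's theorem.

Section \ref{Sec:Outline} outlines the proof and identifies the ideas it borrows. Section \ref{Sec:PSH} contains the one analytic estimate we need, and Section \ref{Sec:Finite} deduces from it the continuity of $L_N$. Section \ref{Sec:Matrix} concerns products of four matrices, and Section \ref{Sec:Return} concerns return times of the shift. These are combined in Section \ref{Sec:Scales}, and Theorem \ref{Thm:Main} follows in Section \ref{Sec:Proof}. An appendix, not needed for Theorem \ref{Thm:Main}, treats larger matrices.

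\section{An outline of the argument}\label{Sec:Outline}

Since $L=\inf L_N$, the difficulty is to bound $L$ from below by a finite-scale quantity. Put $f_n=\ln\|\tilde A_n\|$. We follow
\[
G_n=\frac1n\int(f_{2n}-f_n)^+
\]
along the scales $n=2^j$. This quantity is at least $2L_{2n}-L_n$ and tends to $L$, so it is enough to show that it is nearly increasing.

First, an inequality for four matrices bounds $G_n-G_{2n}$, up to $O(1/n)$, in terms of the $L^1$ distances from $f_n/n$ and $f_{2n}/n$ to their translates by $n\omega$. Because of the positive part, this inequality needs no hyperbolicity assumption. It can therefore be integrated over the whole torus, and there is no exceptional set to estimate.

Second, these functions change little in $L^1$ under a short translation, by plurisubharmonicity. They also change little under translation by $m\omega$ with $|m|\ll n$, by the cocycle identity. So the loss at scale $n$ is small if the orbit of $0$ returns close to $0$ at some time close to $n$.

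Third, for any $\omega$, such a return occurs with accuracy $\epsilon$ at all but $O(\ln^2(1/\epsilon))$ dyadic scales. The reason is that each failure doubles the volume of a neighborhood of the orbit. Hence the losses are summable, and we never need to know where the bad scales are.

\begin{Remark}
The approximation of $L$ by $2L_{2n}-L_n$ comes from \cite{GS}. The idea of comparing $f_n$ with its translates, when it need not be close to its mean, is used in \cite{Bou,Pow22}. Versions in measure of the two translation estimates can be found in \cite[Section 2]{Pow22}, following \cite{Bou,DK16}. Lemma \ref{Lem:FourPoint} is a matrix form of Gromov's four-point condition for hyperbolic spaces, and Lemma \ref{Lem:Doubling} is a four-step version of the usual local-to-global argument for chains in such spaces. The closest statement we know is Oreg\'on-Reyes' lower bound for the stable length of a single isometry \cite[Theorem 1.1]{OR16}. The connection between this geometry and the Avalanche Principle is developed in \cite{OR19,Sam}. Comparing means over nested balls, and pigeonholing on volume growth, are classical devices. What we believe to be new is the unconditional near monotonicity of $G_n$, and the summation of its errors by counting scales.
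\end{Remark}

\section{A translation estimate for plurisubharmonic functions}\label{Sec:PSH}

Let $\cP$ be the set of $\Z^d$-periodic plurisubharmonic functions $u\leq0$ on $\Omega$ with $u\not\equiv-\infty$. It contains $\ln\norm{F}$ for every periodic analytic matrix or scalar function $F\not\equiv0$ with $\norm{F}_\rho\leq1$.

We recall two standard facts (see \cite[Chapter I, \S5]{Dem}). First, each $u\in\cP$ is locally integrable, and its value at the center of a polydisc with closure in $\Omega$ is at most its mean over that polydisc. Second,
\[
\phi(y)=\int u(x+iy)\,dx
\]
is finite and convex on the cube $|y|<\rho$. Indeed, $\phi(\Im z)$ is an average of translates of $u$, so it is a locally integrable plurisubharmonic function, and it depends only on $\Im z$. In particular, $\norm{u}_1=-\phi(0)<\infty$.

\begin{mylemma}\label{Lem:Translate}
For all $u\in\cP$ and $h\in\R^d$,
\[
\norm{u(\cdot+h)-u}_1\leq C\norm{h}^{1/2}\norm{u}_1.
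\]
\end{mylemma}

\begin{proof}
The left side is periodic in $h$ and at most $2\norm{u}_1$, so we may assume $0<|h|=\norm{h}\leq\rho/4$. Put $t=\sqrt{\rho|h|}$, so that $t+|h|<\rho$. For real $x$, let $u_t(x)$ be the mean of $u$ over the polydisc with center $x$ and radius $t$. For $|y|<t$, convexity and $\phi\leq0$ give
\[
\phi(y)\leq(1-t/\rho)\,\phi(0)+(t/\rho)\,\phi(\rho y/t)\leq-(1-t/\rho)\norm{u}_1.
\]
By Fubini's theorem, $\int u_t\leq-(1-t/\rho)\norm{u}_1$.

The polydiscs of radius $t+|h|$ about $x$ and about $x+h$ both contain the polydisc of radius $t$ about $x$. It occupies the fraction $\theta=(1+|h|/t)^{-2d}\geq1-2d|h|/t$ of each. Since $u\leq0$, the sub-mean value inequality gives
\[
\max\set{u(x),u(x+h)}\leq\theta\,u_t(x).
\]
Integrating and using $|a-b|=2\max\set{a,b}-a-b$, we obtain
\[
\norm{u(\cdot+h)-u}_1\leq2\big(1-\theta(1-t/\rho)\big)\norm{u}_1
\leq2\left(\frac{2d|h|}{t}+\frac t\rho\right)\norm{u}_1.
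\]
This is the claim, with $C=(4d+2)/\sqrt\rho$.
\end{proof}

\section{Continuity at a fixed scale}\label{Sec:Finite}

Zeros of the determinant are handled by the following consequence of Lemma \ref{Lem:Translate}.

\begin{mylemma}\label{Lem:Converge}
If a sequence $u_\nu\in\cP$ converges almost everywhere on $\T^d$ to a finite limit, then it converges to that limit in $L^1(\T^d)$.
\end{mylemma}

\begin{proof}
By the Kolmogorov--Riesz criterion, a bounded subset of $L^1(\T^d)$ is precompact if $\norm{u(\cdot+h)-u}_1\to0$ uniformly on it as $h\to0$. By Lemma \ref{Lem:Translate}, every $L^1$-bounded subset of $\cP$ is therefore precompact.

Suppose $\norm{u_\nu}_1\to\infty$ along a subsequence. Then $u_\nu/\norm{u_\nu}_1$ is a precompact sequence of unit vectors in $L^1$ which tends to zero almost everywhere, and this is impossible. Hence $(u_\nu)$ is bounded, and so precompact. Its only possible limit point is its almost everywhere limit.
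\end{proof}

\begin{mycor}\label{Cor:Finite}
The functions $\int\ln|\det A|$ and $L_N(A,\omega)$, $N\geq1$, are continuous on $\cA\times\T^d$.
\end{mycor}

\begin{proof}
Let $(A^\nu,\omega^\nu)\to(A,\omega)$. Multiplying all these cocycles by one constant, we may assume $\norm{A^\nu}_\rho\leq1$. Then $\ln|\det A^\nu|$ and $\ln\norm{A^\nu_N}$ belong to $\cP$. They converge pointwise to $\ln|\det A|$ and $\ln\norm{A_N}$, which are finite almost everywhere. Apply Lemma \ref{Lem:Converge}, and note that $L_N=\frac1N\int\ln\norm{A_N}-\frac12\int\ln|\det A|$.
\end{proof}

\section{A four-point inequality and its consequence}\label{Sec:Matrix}

\begin{mylemma}\label{Lem:FourPoint}
For all $X,Y,Z\in M(2,\C)$,
\[
\norm{XY}\norm{YZ}\leq\norm{XYZ}\norm{Y}+|\det Y|\norm{X}\norm{Z}.
\]
\end{mylemma}

\begin{proof}
Choose unit vectors with $|w_1^*XYv_2|=\norm{XY}$ and $|w_2^*YZv_1|=\norm{YZ}$. Let $P$ have rows $w_1^*X,\,w_2^*$, and let $Q$ have columns $Zv_1,\,v_2$. Then
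\[
PYQ=\begin{pmatrix}w_1^*XYZv_1&w_1^*XYv_2\\ w_2^*YZv_1&w_2^*Yv_2\end{pmatrix},
\]
so $|\det(PYQ)|\geq\norm{XY}\norm{YZ}-\norm{XYZ}\norm{Y}$. On the other hand, $|\det P|\leq\norm{X}$ and $|\det Q|\leq\norm{Z}$ by Hadamard's inequality.
\end{proof}

The next lemma takes the place of the Avalanche Principle. The matrices need not be large, and $\eta$ need not be small.

\begin{mylemma}\label{Lem:Doubling}
Let $M_1,\dots,M_4\in M(2,\C)$ satisfy $|\det M_l|=1$, and put $a_l=\ln\norm{M_l\cdots M_1}$. Let $\eta\geq\ln2$ be any number such that
\[
\ln\norm{M_l}\leq a_1+\eta\quad(l=2,3,4),\qquad
\ln\norm{M_{l+1}M_l}\geq a_2-\eta\quad(l=2,3).
\]
Then
\[
(a_4-a_2)^+\geq2(a_2-a_1)^+-6\eta.
\]
\end{mylemma}

\begin{proof}
We may assume $a_2-a_1>3\eta$, since otherwise the right side is not positive. Apply Lemma \ref{Lem:FourPoint} with $(X,Y,Z)=(M_3,M_2,M_1)$, and then with $(X,Y,Z)=(M_4,M_3,M_2M_1)$. Bounding each sum by twice its larger term and taking logarithms, we get
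\begin{align*}
2a_2-a_1-3\eta&\leq\max\set{a_3,a_1},\\
a_3+a_2-a_1-3\eta&\leq\max\set{a_4,a_2}.
\end{align*}
The left side of the first line exceeds $a_1$, so it is at most $a_3$. The second line now gives $\max\set{a_4,a_2}\geq3a_2-2a_1-6\eta$. Subtract $a_2$ from both sides.
\end{proof}

\section{Return times at dyadic scales}\label{Sec:Return}

We measure how closely the shift returns to the origin, at a time close to $n$, by
\[
r_n(\omega)=\min_{m\in\Z}\,\max\set{\frac{|m|}{n},\ \norm{(n+m)\omega}}.
\]
Taking $m=0$ shows that $r_n(\omega)\leq1/2$.

\begin{mylemma}\label{Lem:Count}
For every $\omega\in\T^d$ and every integer $s\geq1$, there are at most $ds(s+1)$ integers $j\geq0$ with $r_{2^j}(\omega)>2^{-s}$.
\end{mylemma}

\begin{proof}
For $j\in\Z$, let $U_j\subset\T^d$ be the union of the cubes $m\omega+[0,2^{-s}]^d$ over the integers $0\leq m\leq2^j$. Let $v_j=\log_2\operatorname{vol}(U_j)$. This sequence is nondecreasing and lies in $[-ds,0]$.

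Suppose $j\geq0$ and $r_{2^j}(\omega)>2^{-s}$. Then $U_{j-s}$ and $U_{j-s}+2^j\omega$ are disjoint, because a common point would give an integer $m$ with $|m|\leq2^{j-s}$ and $\norm{(2^j+m)\omega}\leq2^{-s}$. Both sets lie in $U_{j+1}$, so $v_{j+1}-v_{j-s}\geq1$. The number of such $j$ is thus at most
\[
\sum_{j\geq0}(v_{j+1}-v_{j-s})=\sum_{l=0}^{s}\sum_{j\geq0}(v_{j+1-l}-v_{j-l})\leq(s+1)\,ds.\qedhere
\]
\end{proof}

The total loss over the scales from $2^J$ onward will be controlled by
\[
R_J(\omega)=\sum_{j\geq J}\left(r_{2^j}(\omega)^{1/2}+2^{-j}\right).
\]

\begin{mycor}\label{Cor:Tail}
Let $\omega\in\T^d$.
\begin{enumerate}
\item[(a)] $R_J(\omega)\to0$ as $J\to\infty$.
\item[(b)] If $\omega$ is rationally independent, then $R_J(\omega')\to0$ as $(J,\omega')\to(\infty,\omega)$.
\end{enumerate}
\end{mycor}

\begin{proof}
Suppose $t\geq1$ is an integer and $r_{2^j}(\omega')\leq2^{-t}$ for all $j\geq J$. Group the nonzero $r_{2^j}(\omega')$ according to the interval $(2^{-s},2^{1-s}]$ in which they lie. Lemma \ref{Lem:Count} gives
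\begin{equation}\label{eq:Tail}
R_J(\omega')\leq2^{1-J}+\sum_{s>t}ds(s+1)2^{(1-s)/2}.
\end{equation}
This always applies with $J=0$ and $t=1$. Hence the series $R_0(\omega)$ converges, which proves (a).

For (b), fix $t$. By Kronecker's theorem the multiples of $\omega$ are dense in $\T^d$, so $\set{m\omega:|m|\leq K}$ is $2^{-t-1}$-dense for some $K\geq1$. If $\norm{\omega'-\omega}\leq2^{-t-1}/K$, then $\set{m\omega':|m|\leq K}$ is $2^{-t}$-dense, and so it has a point within $2^{-t}$ of $-n\omega'$ for every $n$. Thus $r_n(\omega')\leq2^{-t}$ for all $n\geq2^tK$, and \eqref{eq:Tail} holds for all these $\omega'$ once $2^J\geq2^tK$. Since $t$ is arbitrary, (b) follows.
\end{proof}

\section{Comparing different scales: arbitrary frequencies}\label{Sec:Scales}

Our error term depends on the cocycle only through
\[
D(A)=\int\ln\frac{\norm{A}_\rho^2}{|\det A(x)|}\,dx\geq0,
\]
which is continuous on $\cA$ by Corollary \ref{Cor:Finite}.

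\begin{mythm}\label{Thm:Scales}
For all $A\in\cA$, $\omega\in\T^d$ and $N=2^J$ with $J\geq0$,
\[
L(A,\omega)\geq2L_{2N}(A,\omega)-L_N(A,\omega)-C\big(1+D(A)\big)R_J(\omega).
\]
\end{mythm}

\begin{proof}
No term changes when $A$ is multiplied by a positive constant, so we assume $\norm{A}_\rho=1$. Write $D=D(A)$, $r_n=r_n(\omega)$ and
\[
f_n=\ln\|\tilde A_n\|=\ln\norm{A_n}-\tfrac12\ln|\det A_n|.
\]

We first estimate the translates of $f_n$. We have $\frac12\ln|\det A_n|\leq\ln\norm{A_n}\leq0$, and the first of these functions has integral $-nD/2$. Thus $f_n\geq0$, $\int f_n\leq nD/2$, and $f_n$ is the difference of two elements of $\cP$ with $L^1$ norm at most $nD/2$. By Lemma \ref{Lem:Translate},
\begin{equation}\label{eq:Short}
\norm{f_n(\cdot+h)-f_n}_1\leq CDn\norm{h}^{1/2}.
\end{equation}
The identities $\tilde A_n(x+\omega)\tilde A(x)=\tilde A(x+n\omega)\tilde A_n(x)$ and $\|\tilde A(x)^{-1}\|=\|\tilde A(x)\|$ give $|f_n(x+\omega)-f_n(x)|\leq f_1(x)+f_1(x+n\omega)$. Hence
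\begin{equation}\label{eq:Orbit}
\norm{f_n(\cdot+m\omega)-f_n}_1\leq D|m|\qquad(m\in\Z).
\end{equation}
Now write $n\omega=(n+m)\omega-m\omega$, where $|m|\leq nr_n$ and $\norm{(n+m)\omega}\leq r_n$. Applying \eqref{eq:Short} and \eqref{eq:Orbit} to $f_n$ and to $f_{2n}$, and using $r_n\leq r_n^{1/2}$, we find
\begin{equation}\label{eq:Shift}
\norm{f_k(\cdot+n\omega)-f_k}_1\leq CDn\,r_n^{1/2}\qquad(k=n,2n).
\end{equation}

Next we compare two consecutive scales. For almost every $x$, Lemma \ref{Lem:Doubling} applies to $M_l=\tilde A_n(x+(l-1)n\omega)$ with
\[
\eta(x)=\ln2+\sum_{k\in\set{n,2n}}\ \sum_{l=1}^3|f_k(x+l\,n\omega)-f_k(x)|.
\]
It yields
\[
(f_{4n}-f_{2n})^+\geq2(f_{2n}-f_n)^+-6\eta\qquad\text{almost everywhere.}
\]
By \eqref{eq:Shift} and the triangle inequality, $\int\eta\leq\ln2+CDn\,r_n^{1/2}$. Put $G_n=\frac1n\int(f_{2n}-f_n)^+$. Integrating and dividing by $2n$, we obtain
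\begin{equation}\label{eq:Step}
G_{2n}\geq G_n-C(1+D)\left(r_n^{1/2}+\frac1n\right)\qquad(n\geq1).
\end{equation}

Finally we identify the limit of $G_n$. Kingman's theorem \cite{Kin} states that if $T$ preserves a probability measure, and integrable functions $f_n$ satisfy $f_{n+m}\leq f_n+f_m\circ T^n$ and $\inf_n\frac1n\int f_n>-\infty$, then $f_n/n$ converges in $L^1$ to a $T$-invariant function. Ergodicity is not required. In our case the limit $\ell$ satisfies $\ell\geq0$ and $\int\ell=L$. So $(f_{2n}-f_n)/n\to\ell$ in $L^1$, and $G_n\to\int\ell^+=L$. Summing \eqref{eq:Step} over $n=2^j$, $j\geq J$, gives
\[
L\geq G_N-C(1+D)R_J(\omega).
\]
Since $G_N\geq\frac1N\int(f_{2N}-f_N)=2L_{2N}-L_N$, the theorem follows.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $(A^\nu,\omega^\nu)\to(A,\omega)$ in $\cA\times\T^d$. In case (a) we take $\omega^\nu=\omega$ for all $\nu$, and in case (b) we assume that $\omega$ is rationally independent. Fix $N=2^J$. From $L\leq L_N$ and Corollary \ref{Cor:Finite},
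\[
\limsup_{\nu\to\infty}L(A^\nu,\omega^\nu)\leq L_N(A,\omega).
\]
From Theorem \ref{Thm:Scales} and Corollary \ref{Cor:Finite},
\begin{align*}
\liminf_{\nu\to\infty}L(A^\nu,\omega^\nu)\geq{}&2L_{2N}(A,\omega)-L_N(A,\omega)\\
&-C\big(1+D(A)\big)\limsup_{\nu\to\infty}R_J(\omega^\nu).
\end{align*}
Let $J\to\infty$. The last term tends to zero by the corresponding part of Corollary \ref{Cor:Tail}, so both right sides tend to $L(A,\omega)$. This proves the theorem for $L$. The statement for $L'$ follows from \eqref{eq:LL} and Corollary \ref{Cor:Finite}.
\end{proof}

\appendix

\section{Larger matrices}

Let $p\geq2$, and define $\cA$ and $L'$ as before with $M(p,\C)$ in place of $M(2,\C)$. In particular, $\det A\not\equiv0$. The Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_p$ are defined by $\lambda_1+\dots+\lambda_q=L'(\wedge^qA,\omega)$. The next result is contained in \cite{AJS} for one irrational frequency, and in \cite{DK16} for a fixed Diophantine frequency. We have not found the general case in the literature.

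\begin{mythm}
Statements (a) and (b) of Theorem \ref{Thm:Main} hold for each of $\lambda_1,\dots,\lambda_p$.
\end{mythm}

\begin{proof}
Semicontinuity will be understood along the sequences of Section \ref{Sec:Proof}. We rescale such a sequence so that all its members satisfy $\norm{A}_\rho\leq1$. For such $A$, now put
\[
D=-\int\ln|\det A|,\qquad f_n=\ln\norm{A_n},\qquad w_n=\tfrac12\ln\norm{\wedge^2A_n}.
\]
Then $\ln|\det A_n|\leq w_n\leq f_n\leq0$, so $f_n$ and $w_n$ are elements of $\cP$ with $L^1$ norm at most $nD$. By Lemma \ref{Lem:Converge}, their integrals and $D$ depend continuously on $(A,\omega)$. Multiplying a matrix on either side by $A(x)$ multiplies each of its singular values by a factor between $|\det A(x)|$ and $1$. So \eqref{eq:Short}, \eqref{eq:Orbit} and hence \eqref{eq:Shift} hold for both $f_n$ and $w_n$, with $2D$ in place of $D$.

Lemma \ref{Lem:FourPoint} holds in $M(p,\C)$ with $\norm{\wedge^2Y}$ in place of $|\det Y|$. The proof is the same, since $\det(PYQ)=(\wedge^2P)(\wedge^2Y)(\wedge^2Q)$, with $\norm{\wedge^2P}\leq\norm{X}$ and $\norm{\wedge^2Q}\leq\norm{Z}$. Thus Lemma \ref{Lem:Doubling} holds for invertible matrices with $\norm{\wedge^2M_l}=1$. We apply it to
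\[
M_l=(e^{-w_n}A_n)(x+(l-1)n\omega).
\]
Here $\ln\norm{M_l}$ and $\ln\norm{M_{l+1}M_l}$ are the translates by $(l-1)n\omega$ of $f_n-w_n$ and $f_{2n}-w_n-w_n(\cdot+n\omega)$. By \eqref{eq:Shift}, we can again choose $\eta$ with $\int\eta\leq\ln2+CDn\,r_n^{1/2}$. Put
\[
g_n=f_{2n}-f_n-w_n(\cdot+n\omega).
\]
Then $a_2-a_1=g_n$, and $a_4-a_2\leq g_{2n}$ because $w_{2n}\leq w_n+w_n(\cdot+n\omega)$. Therefore \eqref{eq:Step} holds for $G_n=\frac1n\int g_n^+$.

By Kingman's theorem, $f_n/n$ and $w_n/n$ converge in $L^1$ to invariant functions $\ell\geq\ell'$. So $g_n/n\to\ell-\ell'\geq0$ in $L^1$, and both $G_n$ and $\frac1n\int g_n$ tend to $\frac12(\lambda_1-\lambda_2)$. Summing \eqref{eq:Step} gives
\[
\tfrac12(\lambda_1-\lambda_2)\geq\frac1N\int g_N-C(1+D)R_J(\omega),\qquad N=2^J.
\]
As in Section \ref{Sec:Proof}, it follows that $\lambda_1-\lambda_2$ is lower semicontinuous.

For $1\leq q<p$, the determinant of $\wedge^qA$ is a power of $\det A$, and the two top exponents of $\wedge^qA$ differ by $\lambda_q-\lambda_{q+1}$. Hence each of these differences is lower semicontinuous, and so is
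\[
p\lambda_1=\int\ln|\det A|+\sum_{q=1}^{p-1}(p-q)(\lambda_q-\lambda_{q+1}).
\]
But $\lambda_1=\inf_n\frac1n\int f_n$ is also upper semicontinuous, so it is continuous. Applying this to $\wedge^qA$ shows that $\lambda_1+\dots+\lambda_q$ is continuous for $q<p$. For $q=p$ this sum is $\int\ln|\det A|$, which is continuous as well.
\end{proof}

\end{document}
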